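# Self-Similar Trees in Conservative Generalized Bifurcation Diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized bifurcation diagram of the standard map displays a sequence of similar trees with periods $q=4,8,12,\ldots$. It is proved that, for large $q$, the $q$-th tree is a rescaled copy of the bifurcation diagram of the standard map itself. Closed asymptotic formulas are found for the stability of its stem, for its width and for the position of its fork, $K\sim2\pi^2/q$. They follow from an extension of Lazutkin's splitting formula from the separatrix to all librations of amplitude bounded away from zero.

## 1. Introduction

In a nonintegrable conservative system, a stable periodic orbit sheds chains of islands as a parameter varies. Each chain later loses its stability and sheds further chains. Manchein and Beims [1] made this process visible by plotting finite time Lyapunov exponents against an initial condition and the nonlinearity $K$. For the standard map they found *trees* of periods $4,8,12,\ldots$, all of the same apparent shape. The *stem* of a tree is a stable orbit, its *width* is the size of the island, and it ends in a *fork*. These findings are numerical. They give no law for the position or size of a tree, and no limiting shape.

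The difficulty is that the high resonances are exponentially weak. At the separatrix this problem is solved. Fontich and Simó [2] gave upper bounds for the splitting. Lazutkin [3] found its asymptotics, which Gelfreich [4] proved (see [5] for a recent extension to other maps). Chirikov [6] argued that the motion near a resonance close to the separatrix obeys a new standard map, and this idea was developed by Treschev [7] and by Simó and Vieiro [8]. Less is known about periodic orbits away from the separatrix. Exponentially small upper bounds for their action differences were proved in [9], and asymptotic laws for some billiards were proposed from numerical evidence in [10]. Shevchenko [11] estimates secondary resonances of the standard map by Melnikov–Arnold integrals with a correction factor. I know of no proved asymptotic formula for these resonances.

This work proves such a formula, uniformly from the interior of the main island up to the separatrix. Along the stem of period $q$, the return map is asymptotically a standard map with nonlinearity

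$$
\kappa\simeq\frac{4\pi L}{K^{3/2}}\,\dot{\mathbf K}(m)\,\exp\Big(-\frac{2\pi\mathbf K(1-m)}{\sqrt K}\Big),\qquad 4\mathbf K(m)=q\sqrt K. \tag{1}
$$

Here $\mathbf K$ is the complete elliptic integral, $\dot{\mathbf K}=d\mathbf K/dm$, and $L$ is Lazutkin's constant. Near the separatrix this confirms Chirikov's picture, and the widths and forks of the trees follow from it. The new tool is a family of exact solutions that are periodic in imaginary time. It continues Moser's normal form at the saddle [12] across the island. The inner equation and the passage to a periodic function in Section 4 adapt ideas of Lazutkin [3].

## 2. Discrete Model: The Standard Map

The map is $p_{n+1}=p_n+(K/2\pi)\sin2\pi x_n$, $x_{n+1}=x_n+p_{n+1}$. With $\theta=2\pi x-\pi$ and $h=\sqrt K$ it reads

$$
\theta_{n+1}-2\theta_n+\theta_{n-1}=-h^2\sin\theta_n .
$$

Let $F:(\theta_{n-1},\theta_n)\mapsto(\theta_n,\theta_{n+1})$ act on the plane. It commutes with $-\mathrm{id}$. It preserves $\Omega=d\bar\theta\wedge dy$, where $\bar\theta=(\theta_n+\theta_{n-1})/2$ and $y=(\theta_n-\theta_{n-1})/h$. The diagram of [1] is drawn on the line $p=0$, that is, $y=0$. Orbits are obtained by sampling solutions of

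$$
u(t+h)-2u(t)+u(t-h)=-h^2\sin u(t). \tag{2}
$$

For $h\to0$ this is the pendulum. Its librations $\vartheta(t)=2\arcsin(\sqrt m\,\mathrm{sn}(t|m))$ have energy $E=2m$ and half-period $T_0=2\mathbf K(m)$. Their singularities nearest to $t=0$ are $\pm i\sigma$, with $\sigma=\mathbf K(1-m)\ge\pi/2$, and

$$
\vartheta(i\sigma+z)=2i\log\frac{2}{iz}+O(z^2). \tag{3}
$$

Put $\Lambda_0=\pi/2\sigma$ and label the librations by the complementary nome $w=e^{-\Lambda_0T_0}\in[0,1)$. The separatrix is $w=0$. The functions $m(w)$ and $\Lambda_0(w)$ are holomorphic in the unit disc, and $m'(w)<0$ on $[0,1)$. The classical series $\vartheta'=2\Lambda_0\sum_{j\in\mathbb Z}(-1)^j\operatorname{sech}\Lambda_0(t-jT_0)$ integrates, for $w<|e^{\Lambda_0t}|<1$, to

$$
\vartheta(t)=-\pi+X_0(e^{\Lambda_0t},we^{-\Lambda_0t}),\qquad
X_0(\xi,\eta)=\sum_{n\ \rm odd}\frac{4(-1)^{(n-1)/2}}{n(1+w^n)}(\xi^n+\eta^n).
$$

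The following result will be used to identify one constant.

**Lazutkin–Gelfreich formula [4].** *Let $u$ parametrize the unstable separatrix, increasing from $u(-\infty)=-\pi$, and let $t_s$ be its first zero. Then the homoclinic invariant satisfies*

$$
u'(t_s)\big[u'(t_s-h)-u'(t_s+h)\big]=4\pi L\,h^{-2}e^{-\pi^2/h}(1+o(1)),\qquad L=1118.82\ldots \tag{4}
$$

In [4] the time step is the Lyapunov exponent of the saddle, $h+O(h^3)$, which does not affect (4). For $L\ne0$ see also [13].

From now on $w_0<1$ is fixed. The positive constants $C,c$ and all error terms are uniform for $w\in[0,w_0]$.

## 3. Method: Solutions Periodic in Imaginary Time

Choose $\sqrt{w_0}<\rho_1<\rho<1$, and give series in $\xi$ and $\eta$ the $\ell^1$ norm with weights $\rho^n$.

**Lemma 1.** *Let $w$ lie in a small complex neighbourhood of $[0,w_0]$, and let $|h|$ and $|\arg h|$ be small. There exist $\Lambda=\Lambda_0+O(h^2)$ and $X=\sum_{n\,\rm odd}a_n(\xi^n+\eta^n)=X_0+O(h^2)$ such that*

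$$
u(t)=-\pi+X(e^{\Lambda t},we^{-\Lambda t})
$$

*extends to an entire solution of (2). Both $\Lambda$ and $X$ are holomorphic in $(w,h)$, and real for real $(w,h)$.*

*Proof.* Under the rule $\xi\eta=w$, with $|w|<\rho^2$, the series $a_0+\sum(a_n\xi^n+b_n\eta^n)$ form a Banach algebra whose product is holomorphic in $w$. The sine preserves the subspace of odd series symmetric in $\xi,\eta$. Equation (2) becomes

$$
X=\mathcal M_{\Lambda,h}\sin X,
$$

where $\mathcal M_{\Lambda,h}$ multiplies the $n$-th coefficient by $h^2/(4\sinh^2(n\Lambda h/2))$. The function $1/(4\sinh^2(z/2))-z^{-2}$ is bounded for $|\arg z|\le\pi/4$. Hence $\mathcal M_{\Lambda,h}$ is $O(h^2)$-close in norm to the compact operator $\mathcal M_{\Lambda,0}$ with multipliers $(n\Lambda)^{-2}$.

Fix $a_1=4/(1+w)$ and take $\Lambda,a_3,a_5,\ldots$ as unknowns. At $h=0$ the linearization about $(X_0,\Lambda_0)$ is

$$
(Y,\lambda)\mapsto Y-\mathcal M_{\Lambda_0,0}(Y\cos X_0)+2\lambda X_0/\Lambda_0,\qquad Y_1=0 .
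$$

It is a compact perturbation of an isomorphism, so it is invertible if its kernel is trivial. Let $(Y,\lambda)$ be in the kernel.

If $w=0$, the first coefficient gives $\lambda=0$. A lowest nonzero $Y_n$ would then satisfy $(1-n^{-2})Y_n=0$, so $Y=0$.

If $0<w\le w_0$, put $\xi=\sqrt w\,e^{\Lambda_0s}$, $\eta=\sqrt w\,e^{-\Lambda_0s}$ and $\partial=\xi\partial_\xi-\eta\partial_\eta$. Then $Y+\lambda s\,\partial X_0$ is an even solution of $z''=z\cos X_0$. The even solutions are the multiples of the $w$-derivative of $X_0$ at fixed $s$. This derivative is $Y^0+\Lambda_0'(w)s\,\partial X_0$, where $Y^0$ has period $2\pi i/\Lambda_0$ and its coefficient of $2\cosh\Lambda_0s$ is

$$
\frac{d}{dw}\frac{4\sqrt w}{1+w}\ne0 .
$$

Comparing the periodic and the secular parts, and using $Y_1=0$, gives $(Y,\lambda)=0$.

The inverse is uniformly bounded near the compact set $[0,w_0]$, so the contraction principle gives $X$ and $\Lambda$. Finally, (2) extends $u$ from the strip of convergence to the whole plane. ∎

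Let $t_1=\Lambda_0^{-1}\log\rho_1$, so that $-T_0/2<t_1<0$. Put $d=\sigma-|\mathrm{Im}\,t|$, and let $r$ be the distance from $t$ to $\{\pm i\sigma\}$.

**Lemma 2.** *There is $M$ such that, for real $w$ and $h$,*

$$
|u(t)-\vartheta(t)|\le Ch^2/r^2\qquad\text{if } t_1\le\mathrm{Re}\,t\le d/2,\quad d\ge Mh .
$$

*Where $d$ is bounded below, the bound $O(h^2)$ persists for nearby complex $w$. Near $t=0$ it also holds for complex $h$ of small argument.*

*Proof.* Fix a horizontal line and put $s=\mathrm{Re}\,t$, $\varrho=d-s$. Then $r/3\le\varrho\le\sqrt2\,r$. By (3), $|\sin\vartheta|$ and $|\cos\vartheta|$ are at most $2/r^2+C$, and $\vartheta^{(4)}=O(r^{-4})$. Let $z_n$ be the values of $u-\vartheta$ along the line with step $h$. As long as $|z_n|\le1/3$,

$$
|z_{n+1}-2z_n+z_{n-1}|\le h^2\big[(5\varrho^{-2}+C)|z_n|+Ch^2\varrho^{-4}\big].
$$

All derivatives of $\mu(s)=e^{\lambda s}\varrho^{-2}$ are positive for $\lambda>0$. Its second difference is therefore at least $h^2\mu''\ge h^2(\lambda^2+6\varrho^{-2})\mu$. Near $s=t_1$, Lemma 1 gives $z_n=O(h^2)$ and $z_{n+1}-z_n=O(h^3)$. Choose $\lambda$ large, and then $C_1$ large. By induction,

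$$
|z_n|\le C_1h^2\mu_n,\qquad |z_{n+1}-z_n|\le C_1h^2(\mu_{n+1}-\mu_n).
$$

The first bound is $O(M^{-2})$, so $|z_n|\le1/3$ holds throughout if $M$ is large.

Away from the singularities the coefficients are bounded. The remaining claims then follow from the ordinary discrete Gronwall inequality. ∎

Now shift $t$ by $t_0(w)=O(h^2)$ so that $u(h/2)=-u(-h/2)$. This is possible because $\vartheta$ is odd and $\vartheta'(0)\ge c$. Lemma 2 remains valid with $d/3$ in place of $d/2$ and a larger $M$. The symmetry of $X$ gives, for $w\neq0$,

$$
u(-T-t)=u(t),\qquad T=\Lambda^{-1}\log(1/w)+2t_0 . \tag{5}
$$

Define the phase point $Z(t,w)=(u(t-h/2),u(t+h/2))$. Then $FZ(t,w)=Z(t+h,w)$. In the coordinates $(\bar\theta,y)$, $Z=(\vartheta,\vartheta')+O(h^2)$ away from the singularities.

The Jacobian $\Omega(Z_t,Z_w)$ is entire in $t$. It has the period $h$, because $F$ preserves $\Omega$, and also the period $2\pi i/\Lambda$. It is thus independent of $t$, and it equals $E'(w)+O(h^2)$. Let $I(w)=E(w)+O(h^2)$ be its primitive. Then $(t,I)$ are exact canonical time–energy coordinates.

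The mirror solution $\hat u(t)=-u(-t)$ defines a second canonical chart $\hat Z$. By (5),

$$
\hat Z(t,I)=-Z(t-T(I),I). \tag{6}
$$

For the pendulum the two charts coincide. Their mismatch is measured by

$$
\omega(w)=u'(h/2)^2-u'(-h/2)^2 .
$$

## 4. Lazutkin's Formula Inside the Island

Write $\nu=e^{-2\pi\sigma(w)/h}$.

**Theorem 1.** *As $h\to0$, uniformly for $w\in[0,w_0]$,*

$$
\omega(w)=4\pi L\,h^{-2}\nu\,(1+o(1)).
$$

*Proof.* Take any sequences $h\to0$ and $w\in[0,w_0]$. It will be shown that $h^2\omega/\nu$ has a limit which does not depend on the sequences. The value of the limit is then read off at $w=0$.

*Step 1: a first order equation.* Consider the discs of radius $cd$ centred at $\pm i(\sigma-d)$, for $M_1h\le d\le\sigma$ with $M_1$ large. On them $u$ and $\hat u$ are within $Ch^2/d^2$ of $\vartheta$, while $|\vartheta'|\asymp1/d$ and $|\vartheta''|\le C/d^2$. So on the discs of half the radius, the equation $\hat u(\chi(t))=u(t)$ has a unique solution $\chi=t+O(h^2/d)$. Cauchy's estimate gives

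$$
e(t):=\chi(t+h)-\chi(t)-h=O(h^3/d^2).
$$

Both $u$ and $\hat u$ solve (2), and they take the same value at $t$ and $\chi(t)$ respectively. Therefore

$$
D(t):=u(t+h)-\hat u(\chi(t)+h)=\hat u(\chi(t)-h)-u(t-h).
$$

Use the first expression at $t$ and the second at $t+h$. This gives $D(t)=e\,p_1$ and $D(t+h)=e\,p_0$, where

$$
p_j=\int_0^1\hat u'\big(\chi(t)+jh+se(t)\big)\,ds .
$$

Hence $H(t)=D(t)\,\hat u'(\chi(t))$ satisfies

$$
H(t+h)=e^{g(t)}H(t),\qquad
g=\log\Big(\frac{p_0}{\hat u'(\chi(t))}\cdot\frac{\hat u'(\chi(t+h))}{p_1}\Big)=O\Big(\frac{|e|}{d}\Big)=O\Big(\frac{h^3}{d^3}\Big). \tag{7}
$$

*Step 2: a periodic function.* Let $\sigma_1=\sigma-M_1h$. For $0<\mathrm{Re}\,t<h$ put

$$
B(t)=\frac1{2ih}\int_{-i\sigma_1}^{i\sigma_1}g(s)\cot\frac{\pi(s-t)}h\,ds .
$$

For $|\mathrm{Im}\,t|<\sigma_1$, moving the contour continues $B$ across both sides of this strip. The residue at $s=t$ gives $B(t+h)-B(t)=g(t)$. Thus $\Pi=e^{-B}H$ extends to an $h$-periodic holomorphic function on $|\mathrm{Im}\,t|<\sigma_1$. It is real on the real axis.

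*Step 3: the limit at the singularity.* Put $V_h(\tau)=u(i\sigma+h\tau)-2i\log(1/h)$. It solves

$$
V_h(\tau+1)-2V_h(\tau)+V_h(\tau-1)=\big(e^{-iV_h}-h^4e^{iV_h}\big)/2i .
$$

By Lemma 2 and (3), the $V_h$ form a normal family on $\mathrm{Im}\,\tau<-M$, $\mathrm{Re}\,\tau<|\mathrm{Im}\,\tau|/3$. Every limit $V$ solves the same equation without the $h^4$ term, and

$$
V=2i\log(2/i\tau)+O(\tau^{-2}).
$$

There is only one such $V$. Indeed, the difference $v$ of two of them is $O(\tau^{-2})$, and its second difference is $kv$ with $k=2\tau^{-2}(1+O(\tau^{-2}))$. Summing twice,

$$
v(\tau)=\sum_{j\ge1}j\,k(\tau-j)\,v(\tau-j).
$$

On a horizontal half-line far to the left, the right side is an operator of norm $1/3+o(1)$ for $\sup|\tau^2v|$. So $v=0$.

Hence $V_h\to V$, whatever the sequences. The function corresponding to $\hat u$ is $-\overline{V_h(-\bar\tau)}$. It follows that $g(i\sigma+h\tau)$ and $hH(i\sigma+h\tau)$ converge locally uniformly, to limits determined by $V$ alone. Their behaviour at $-i\sigma$ is the complex conjugate.

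By (7), $g$ has the integrable majorant $C|\tau|^{-3}$. The contour can be kept at distance $h/4$ from the poles, so that the cotangent is bounded, and the cotangent tends to $\mp i$ as $\mathrm{Im}(s-t)/h\to\pm\infty$. Dominated convergence now shows two things:

- $B(i\sigma+h\tau)$ converges uniformly on the segment $\mathrm{Im}\,\tau=-M_1-1$, $0\le\mathrm{Re}\,\tau\le1$.
- $B(t)$ tends to a constant $B_0$, uniformly for $t\in[-h/4,h]$.

Neither limit depends on the sequences.

*Step 4: the first harmonic.* Write $\Pi=\sum\Pi_ne^{-2\pi int/h}$, with $\Pi_{-n}=\overline{\Pi_n}$, and compute the coefficients on that segment. For $n\ge1$ this gives $|\Pi_n|\le Ch^{-1}(C\nu)^n$. It also gives $h\Pi_1/\nu\to c_1$, with $c_1$ independent of the sequences. At a real zero $t\in[-h/4,h]$ of $H$ one has $H'=e^B\Pi'$, and so

$$
h^2H'(t)/\nu=4\pi e^{B_0}\,\mathrm{Im}\big(c_1e^{-2\pi it/h}\big)+o(1). \tag{8}
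$$

Two zeros are known. At $t=h/2$ one has $\chi=h/2$, $\chi'=u'(h/2)/u'(-h/2)$ and $D=0$. The second expression for $D$ gives $H'(h/2)=\omega$.

At the zero $t_s=O(h^2)$ of $u$ one has $\chi=-t_s$ and $\chi'=1$. Also $D=u(t_s+h)+u(t_s-h)=0$ by (2). The first expression for $D$ gives

$$
-H'(t_s)=u'(t_s)\big[u'(t_s-h)-u'(t_s+h)\big].
$$

By (8), both $h^2\omega/\nu$ and $-h^2H'(t_s)/\nu$ tend to $-4\pi e^{B_0}\mathrm{Im}\,c_1$. For $w=0$ the solution $u$ is the unstable separatrix and $\sigma=\pi/2$. By (4), the limit is $4\pi L$. ∎

The number $\omega$ controls the whole change of charts.

**Lemma 3.** *Fix $R$ and $w\in[0,w_0]$, and let $I_*=I(w)$. Near $(0,I_*)$ one has $Z=\hat Z\circ\Psi$, where $\Psi(t,I)=(t+\alpha,I+\beta)$ satisfies*

$$
\Psi(0,I)=(0,I),\qquad D\Psi(0,I_*)=\begin{pmatrix}1&0\\ \omega/h&1\end{pmatrix}.
$$

*For complex $|t|\le Rh$ and $|I-I_*|\le c$,*

$$
\alpha=O(\nu^{0.9}),\qquad
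\beta=\frac{\omega(w)}{2\pi}\sin\frac{2\pi t}h+O\big(\nu^{1.7}+\nu^{0.9}|I-I_*|\big).
$$

*Proof.* By Lemma 2, both charts are $O(h^2)$-close to the locally invertible pendulum chart on a neighbourhood of $\mathrm{Re}\,t=0$, $|\mathrm{Im}\,t|\le0.9\sigma$, $|I-I_*|\le c$. So there is a unique $\Psi=\mathrm{id}+O(h^2)$ there. It is symplectic, and $\alpha,\beta$ are $h$-periodic in $t$. Since $Z(0,I)=\hat Z(0,I)$, both vanish at $t=0$. Also $\partial_t\beta(0,I_*)=\Omega(\hat Z_t,Z_t)=\omega/h$, which determines $D\Psi$.

The $n$-th Fourier coefficients of $\alpha$ and $\beta$ are $O(\nu^{0.9|n|})$. With $\varphi=2\pi t/h$ it follows that $\alpha=O(\nu^{0.9})$ and

$$
\beta=b_1(I)\sin\varphi+b_2(I)(\cos\varphi-1)+O(\nu^{1.8}),\qquad b_j=O(\nu^{0.9}).
$$

Let $\iota(t,I)=(-t,I)$. The chart $\hat Z$ is $Z\circ\iota$ followed by the reflection $\bar\theta\mapsto-\bar\theta$, so $\Psi^{-1}=\iota\Psi\iota$. Hence $\beta(t,I)+\beta(-t,I)=O(\nu^{1.8}/h)$, and $b_2=O(\nu^{1.7})$. Finally $b_1(I_*)=\omega/2\pi+O(\nu^{1.8})$, and Cauchy's estimate bounds $b_1'$. ∎

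## 5. The Generalized Diagrams

Fix $\delta>0$, $A>2\pi^2$ and $R>0$. Let $q=2N$ be large, and let

$$
(1+\delta)\,4\pi^2/q^2\le K\le A/q. \tag{9}
$$

Define $m$ by $4\mathbf K(m)=q\sqrt K$. Let $\kappa^0$ be the right side of (1), and put $G=-F^N$, so that $G^2=F^q$.

**Theorem 2.** *The following hold as $q\to\infty$, uniformly in the range (9).*

**(a)** *$G$ has a fixed point, analytic in $K$, whose $F$-orbit (the stem) has minimal period $q$ and goes once around $\theta=0$. The trace of $DG$ there is $2-\kappa$, where $\kappa=\kappa^0(1+o(1))$ and $d\kappa/dK>0$.*

**(b)** *While $\kappa\le R$, there are real analytic coordinates $(\varphi,P)$, centred at this point and with constant Jacobian, in which $G$ is*

$$
\tilde P=P-\kappa\big(\sin\varphi+O(e^{-c/h})\big),\qquad
\tilde\varphi=\varphi+\tilde P+O(h\sqrt\kappa) \tag{10}
$$

*on the complex domain $|\varphi|\le R$, $|P|\le R\sqrt\kappa$.*

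**(c)** *If $4$ divides $q$, the stem meets $p=0$ at $x_q=\pi^{-1}\arccos\sqrt m\,(1+O(h))$. In the range of (b), the point of this line with*

$$
x_0=x_q+\ell P\,(1+O(h)),\qquad \ell=\frac{\sqrt K}{8\pi^2\sqrt{m(1-m)}\,\dot{\mathbf K}(m)},
$$

*is sent by $F^{q/4}$ to the point with coordinates $(P/2+O(h\kappa),P)$.*

The limit of (10) is the standard map, and $\varphi=P/2$ is one of its symmetry lines. So, after the rescaling $(K,x_0)\mapsto(\kappa,P)$, the $q$-th tree tends to the diagram of the standard map along that line. In particular, every elliptic or hyperbolic periodic orbit of the standard map in the plane reappears in all sufficiently high trees, by the implicit function theorem.

*Proof.* Choose $w_0$ so that $T_0(w_0)$ is close enough to $\pi$ to cover (9) with room to spare. By Lemma 3 and (6), in the chart $Z$,

$$
G(t,I)=\big(t+\alpha+Nh-T(I+\beta),\ I+\beta\big). \tag{11}
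$$

By (5), $w\,dT/dI$ is within $O(h^2)$ of its pendulum value $w\dot{\mathbf K}(m(w))\asymp1$. So $T=Nh$ has a unique root $w_N$, with energy $I_N$.

The point $(0,I_N)$ is fixed by $G$. By Lemmas 1 and 2 its orbit consists of $N$ negative values of $\theta$ followed by $N$ positive ones, so its minimal period is $q$. By Lemma 3 the trace is exactly $2-\kappa$, with

$$
\kappa=T'(I_N)\,\omega(w_N)/h .
$$

Let $w^0$ solve $T_0(w^0)=Nh$. Since $Nh=O(1/h)$, one has $\log(w_N/w^0)=O(h^2Nh)=O(h)$. Since $w\log(1/w)$ is bounded, $\sigma(w_N)-\sigma(w^0)=O(h^2)$. Theorem 1 now gives $\kappa=\kappa^0(1+o(1))$.

*Monotonicity.* As $h$ grows, $m$ and $\dot{\mathbf K}(m)$ increase, while $\mathbf K(1-m)\ge\pi/2$ decreases. Therefore

$$
d\log\kappa^0/dh\ge\pi^2h^{-2}-3h^{-1}.
$$

Fix $h_*$ and consider $f=\kappa/\kappa^0-1$ on the complex disc $|h-h_*|\le ch_*$. The root $w_N$ continues holomorphically to this disc. If $Nh_*$ is bounded, this follows from the implicit function theorem. If $Nh_*$ is large, it follows by contraction from $v=\Lambda(e^{-v})\,(Nh-2t_0(e^{-v}))$, where $v=\log(1/w)$. The same holds for $w^0$.

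By Lemmas 1 and 2, $f$ is then holomorphic on the disc, with $|f|\le e^{C/h_*}$. On the real diameter $f=o(1)$. In each half-disc, the arc has harmonic measure $O(h_*)$ at points within $h_*^2$ of the centre. The two-constants theorem gives $f=o(1)$ at those points. So $f'(h_*)=o(h_*^{-2})$, which proves (a).

*The limit map.* Put

$$
\varphi=2\pi t/h,\qquad P=-(2\pi/h)\,T'(I_N)\,(I-I_N).
$$

For $|P|\le R\sqrt\kappa$, Theorem 1 gives $|I-I_N|=O(\sqrt{\nu/h})$. Lemma 3 then yields the first formula in (10), with error $O(\nu^{1/3})$. It also yields $2\pi\alpha/h=O(\nu^{1/3}\sqrt\kappa)$. Next, $T'\asymp1/w_N$ and $T''=O(w_N^{-2})$ for $|I-I_N|\le cw_N$. Hence

$$
(2\pi/h)\,(Nh-T(I))=P+O(hP^2). \tag{12}
$$

Together with (11), this proves (b).

*The line $p=0$.* By (5), the points $Z(-T(I)/2,I)$ lie on $p=0$. For even $N$, the iterate $F^{N/2}$ sends them to the curve

$$
\Gamma:\quad t=(Nh-T(I))/2 .
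$$

By (12), this curve is $\varphi=P/2+O(h\kappa)$. The initial position is

$$
2\pi x_0=X\big(\sqrt w\,e^{\Lambda h/2},\sqrt w\,e^{-\Lambda h/2}\big).
$$

This equals $\sqrt w$ times a holomorphic function of $w$ that is $O(h^2)$-close to its pendulum value. For the pendulum, $x_0=\pi^{-1}\arccos\sqrt m$ and $dx_0/dE=-1/(4\pi\sqrt{m(1-m)})$. Since $w/w^0=1+O(h)$ on the range considered, (c) follows. ∎

The theorem now gives the three parts of a tree: the stem, the width and the fork.

**Corollary 1 (the stem).** *For fixed $\kappa>0$ and large $q$, the value $\kappa$ is attained at exactly one $K$ in (9), namely*

$$
K_q(\kappa)=\frac{2\pi^2}{q}\Big[1-\frac{\sqrt2}{\pi\sqrt q}\Big(\log\frac{L\,q^{3/2}}{16\sqrt2\,\pi^2\kappa}+o(1)\Big)\Big].
$$

*Within (9), the stem is linearly stable for $K<K_q(4)$ and hyperbolic for $K>K_q(4)$.*

*Proof.* As $m\to1$ one has $1-m\sim16e^{-qh/2}$, $\dot{\mathbf K}\sim1/(2(1-m))$ and $\mathbf K(1-m)=\pi/2+O(1-m)$. So when $qh-\log(1/K)\to\infty$,

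$$
\kappa=\frac{\pi L}{8h^3}\exp\Big(\frac{qh}2-\frac{\pi^2}h\Big)(1+o(1)).
$$

Put $h=h_0e^s$ with $h_0=\pi\sqrt{2/q}$. The equation becomes

$$
\frac{2\pi^2}{h_0}\sinh s=\log\frac{8\kappa h^3}{\pi L}+o(1),
$$

and solving for $s$ gives the formula. Uniqueness and stability follow from Theorem 2(a). ∎

To define the width, put $Y=P/\sqrt\kappa$. Let the *island* be the union of all closed $G$-invariant Jordan discs that contain the stem point and lie in the cell $|\varphi|<\pi$, $|Y|<3$. Let $W_q$ be the length of the set of $x_0$ on $p=0$ that $F^{q/4}$ sends into the island.

**Corollary 2 (the width).** *If $4\mid q$, $q\to\infty$ and $\kappa\to0$ within (9), then*

$$
W_q^2=\frac{L\,\exp\big(-2\pi\mathbf K(1-m)/\sqrt K\big)}{\pi^3\sqrt K\,m(1-m)\,\dot{\mathbf K}(m)}\,(1+o(1)).
$$

*If also $q\sqrt K-\log(1/K)\to\infty$, the leading term does not depend on $q$:*

$$
W_q\sim\sqrt{2L/\pi^3}\;K^{-1/4}\,e^{-\pi^2/(2\sqrt K)} .
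$$

*Proof.* By (10), $G$ differs by $o(\sqrt\kappa)$, on a complex domain, from the time-$\sqrt\kappa$ map of $\mathcal H=Y^2/2+1-\cos\varphi$. Fix $\epsilon>0$.

Points of the cell with $\mathcal H\ge2+\epsilon$ leave it after $O(\kappa^{-1/2})$ steps, by Gronwall's inequality. They are therefore not in the island.

On the annulus $2-\epsilon\le\mathcal H\le2-\epsilon/2$ the pendulum has nonzero twist. The map $G$ preserves area, so it has the intersection property. Moser's small twist theorem [14] gives an invariant curve whenever the perturbation is analytic and small enough relative to the size of the twist, which here is $\sqrt\kappa$. So the island contains $\{\mathcal H\le2-\epsilon\}$.

The curve $\Gamma$ tends to $\varphi=0$, on which $\mathcal H\le2$ means $|Y|\le2$. By Theorem 2(c), $W_q\sim4\sqrt\kappa\,\ell$. This is the first formula, and the expansions in Corollary 1 give the second. ∎

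**Corollary 3 (the fork).** *Fix $4<\kappa_-<\kappa_+<2\pi$, and let $q$ be a large multiple of $4$. At $K_q(4)$, two orbits of period $q$ branch off the stem towards larger $K$. They meet $p=0$, are exchanged by $-\mathrm{id}$, and persist up to $\kappa=\kappa_+$.*

*Let $\kappa_1=4a_1/\sin a_1\approx5.07$, where $\tan a_1=2a_1$ and $0<a_1<\pi/2$. For $\kappa\in[\kappa_-,\kappa_+]$, these orbits are hyperbolic with negative multipliers if $|\kappa-\kappa_1|\le cq^{-1/2}$. They are elliptic if $|\kappa-\kappa_1|\ge Cq^{-1/2}$.*

*Proof.* By (11), $G$ is the product of the two involutions $\iota\Psi$ and $(t,I)\mapsto(Nh-T(I)-t,I)$. The second one fixes $\Gamma$. So $z,Gz\in\Gamma$ implies $G^2z=z$.

Parametrize $z\in\Gamma$ by $P$, and let $f(P)$ be the signed $\varphi$-distance of $Gz$ from $\Gamma$. By (10),

$$
f=P-(\kappa/2)\sin(P/2)+O(h).
$$

By Lemma 3, $f(0)=0$ and $f'(0)=1-\kappa/4$ exactly.

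For $\kappa$ near $4$, Hurwitz's theorem shows that $f/P$ has exactly two small zeros. Their product is a positive multiple of $1-\kappa/4$. When they are nonzero, $G$ exchanges them, and it acts on them approximately as $P\mapsto-P$. They are therefore real and nonzero exactly when $\kappa>4$.

For larger $\kappa$ the zeros are simple and close to $\pm2a$, where $\kappa=4a/\sin a$. They belong to different $F$-orbits, because each orbit crosses the chart on a single level of $I$.

For $\kappa\asymp1$, $w_N$ is exponentially small. So (5) sharpens (12), and up to $O(e^{-c/h})$ the map $G$ is the separatrix map

$$
\tilde P=P-\kappa\sin\varphi,\qquad
\tilde\varphi=\varphi+\gamma^{-1}\log(1+\gamma\tilde P),\qquad
\gamma=\frac{h\Lambda(0)}{2\pi}\asymp q^{-1/2}.
$$

Its orbit $\varphi=\pm a$ satisfies $\kappa\sin a=2\sinh(2\gamma a)/\gamma$, and the twists at its two steps are $e^{\pm2\gamma a}$. Multiplying the two Jacobians gives the trace

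$$
\big(\kappa\cos a-2\cosh2\gamma a\big)^2-4\sinh^22\gamma a-2 .
$$

Here $\kappa\cos a=4a\cot a+O(\gamma^2)$. The function $4a\cot a$ has negative derivative, falls from $4$ to $0$ on $(0,\pi/2)$, and equals $2$ at $a_1$. So the trace is below $-2-c\gamma^2$ for $|\kappa-\kappa_1|\le c\gamma$. It lies in $(-2+c\gamma^2,\,2-c)$ for $|\kappa-\kappa_1|\ge C\gamma$. An exponentially small error does not change these conclusions. ∎

## 6. Conclusions

The similarity of the trees observed in [1] has an exact explanation: they all converge to the diagram of the standard map itself. The stem of period $q$ forks at $K\sim2\pi^2/q$. At fixed $\kappa$, the trees shrink along the line $p=0$ as $\ell=\exp(-(\pi+o(1))\sqrt{q/8})$, which is slower than any geometric progression. The forks are not strictly identical. The window in which their branches first turn hyperbolic has length of order $q^{-1/2}$ in $\kappa$, and stability returns after it. All these laws rest on Theorem 1, which shows that one constant governs the resonances inside the island as well as the splitting of its separatrix.

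Three things are not proved here. Odd periods are not treated. The range (9) omits the part of each tree next to its birth at $K\sim4\pi^2/q^2$, a fraction $O(\delta/q)$ of its length. Finally, the rate $\alpha_I\sim3.9$ estimated in [1] concerns the period doublings within one tree, for which renormalization gives a spatial scale factor of about $4.018$ [15]. The present results do not determine that rate.
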